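\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ep}{\varepsilon}
\newcommand{\pc}{\varphi_{can}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Asymptotics of Scalar Curvature of Long Time K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with semi-ample canonical bundle and Kodaira dimension $\kappa$. L.~Zhang and Z.~Zhang proved that the scalar curvature $R$ of the normalized K\"ahler-Ricci flow tends to $-\kappa$ uniformly. We find the next term: $R=-\kappa+c_0e^{-t}+\cdots$, where $c_0$ is given explicitly by intersection numbers. For $2\le p\le\infty$, the $L^p$ norm of the remainder is at most $e^{-(1+1/p)t}$ times a power of $t$, plus a term governed by the first eigenvalue of the Laplacian. The exponent $1+1/p$ is optimal for every such $p$. Nothing is assumed about the singular fibres or the canonical model.
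\end{abstract}

\tableofcontents

\section{Introduction}

Song and Tian \cite{ST07,ST12} proposed to find canonical metrics on minimal models by running the K\"ahler-Ricci flow. The limit of the long time flow is now well understood. Much less is known about how the curvature approaches its limit, especially near the singular fibres.

Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n\ge2$. The normalized K\"ahler-Ricci flow
\begin{equation}\label{KRF}
\frac{\partial\omega}{\partial t}=-\Ric(\omega)-\omega,\qquad\omega(0)=\omega_0,
\end{equation}
exists for all time exactly when $K_X$ is nef \cite{TZ06}. We assume that $K_X$ is semi-ample. (For projective $X$ this follows from nefness by the abundance theorem announced in \cite{OAI26}, which we do not use.) A suitable system $|m_0K_X|$ defines a map $f:X\to Y$ with connected fibres $X_y$ onto the canonical model $Y$, a normal projective variety of dimension $\kappa$. Let $Y^o$ be the set of smooth points of $Y$ which are regular values of $f$, and put
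$$X^o=f^{-1}(Y^o),\qquad m=n-\kappa,\qquad\chi=m_0^{-1}f^*\omega_{FS}\in2\pi c_1(K_X).$$
If $\kappa=0$, the scalar curvature decays faster than any exponential by \cite{Cao85}. So we assume $1\le\kappa\le n$.

On compact subsets of $X^o$ the flow converges smoothly to the pull back of the twisted K\"ahler-Einstein metric $\omega_{can}$ of Song-Tian. This is due to Tsuji \cite{Tsu88} and Tian-Zhang \cite{TZ06} when $\kappa=n$, and to Hein-Lee-Tosatti \cite{HLT25}, after \cite{TWY18} and other works, when $\kappa<n$. Higher order local estimates for the Ricci curvature are given by Kong \cite{Kon26}. Globally, Jian-Song \cite{JS22} bounded the diameter, Sz\'ekelyhidi \cite{Sz25} showed that the completion of $(Y^o,\omega_{can})$ is an RCD space homeomorphic to $Y$, and Lee-Tosatti-Zhang \cite{LTZ26} proved Gromov-Hausdorff convergence to this space.

The scalar curvature $R=\tr_\omega\Ric(\omega)$ is bounded by Song-Tian \cite{ST16}, and it tends to $-\kappa$ locally uniformly on $X^o$ by Jian \cite{Jian20}. The work closest to ours is that of L.~Zhang and Z.~Zhang \cite{ZZ26}, who proved that $R\to-\kappa$ uniformly on $X$. Their theorem gives no rate when $0<\kappa<n$. For $\kappa=n$ it gives $-Ce^{-t}\le R+n\le C/(1+t)$, and the rate $e^{-t}$ in $L^1$.

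\emph{What is the asymptotic behavior of $R+\kappa$, beyond its convergence to zero?}

The average of $R+\kappa$ equals $-\frac{d}{dt}\log\big(e^{mt}\int_X\omega^n\big)$, so it can be computed in cohomology:
\begin{equation}\label{average}
\fint_X(R+\kappa)\,\omega^n=c_0e^{-t}+O(e^{-2t}),\qquad
c_0=\kappa\Big(\frac{\int_X\omega_0^{m+1}\wedge\chi^{\kappa-1}}{(m+1)\int_X\omega_0^m\wedge\chi^\kappa}-1\Big).
\end{equation}
Thus $R+\kappa$ cannot decay faster than $e^{-t}$ unless $c_0=0$. Our main theorem says that this cohomological term is the whole leading term. All $L^p$ norms refer to the probability measure $dV=\omega^n/\int_X\omega^n$. We write $\lambda_1(t)$ for the first positive eigenvalue of $-\Delta=-g^{i\bar j}\partial_i\partial_{\bar j}$ at time $t$.

\begin{theorem}\label{main}
Let $K_X$ be semi-ample with $1\le\kappa\le n$, and let $\omega(t)$ solve \eqref{KRF}. Then $\lambda_*=\liminf_{t\to\infty}\lambda_1(t)$ is positive. For each $0<\lambda<\lambda_*$ there is a constant $C$ such that, for all $2\le p\le\infty$ and $t\ge0$,
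\begin{equation}\label{expansion}
\|R+\kappa-c_0e^{-t}\|_{L^p}\le C(1+t)^Ce^{-(1+\frac1p)t}+Ce^{-(1+\lambda)t}.
\end{equation}
In particular
\begin{equation}\label{uniform}
\|R+\kappa\|_{L^\infty}\le C(1+t)^Ce^{-t}.
\end{equation}
Moreover $e^t(R+\kappa)\to c_0$ exponentially fast in $L^p$ for every $p<\infty$, and in $C^\infty_{loc}(X^o,\omega_0)$.
\end{theorem}

So the scalar curvature becomes constant faster than it approaches $-\kappa$. For instance, the Calabi energy $\fint_X(R-\bar R)^2\omega^n$ is at most $C(1+t)^Ce^{-3t}+Ce^{-(2+2\lambda)t}$. The last term in \eqref{expansion} comes from the linearized flow: at a K\"ahler-Einstein metric, a mode with eigenvalue $\lambda$ decays like $e^{-(1+\lambda)t}$. The first term is the contribution of the singular fibres, and its exponent is optimal.

\begin{theorem}\label{sharp}
Let $X$ be a minimal elliptic surface with $\kappa=1$ which has singular fibres, all of type $I_1$. Let $\omega_0$ be any K\"ahler metric, $2\le p\le\infty$ and $\eta>0$. Then $\|R+1-c_0e^{-t}\|_{L^p}$ is not $O(e^{-(1+\frac1p+\eta)t})$.
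\end{theorem}

Two questions are left open. We expect that the polynomial factor in \eqref{uniform} can be dropped, but we cannot prove this, because our estimates on degenerating fibres lose powers of $t$. (For finite $p$ there is no such loss: $\|R+\kappa\|_{L^p}=(|c_0|+o(1))e^{-t}$.) Also, for $1\le p<2$ we obtain only the remainder given by the case $p=2$.

The proof depends on an estimate for the whole Ricci tensor. On $X^o$, write $\omega=\omega_V+\omega_H$ according to the tangent space of the fibre and its orthogonal complement.

\begin{theorem}\label{ricci}
In the setting of Theorem \ref{main}, for all $t\ge0$ and $g\in C^\infty(X)$,
$$\int_Xg^2|\Ric+\omega_H|^2\,dV\le C(1+t)^Ce^{-t}\int_X\big(|\nabla g|^2+g^2\big)\,dV.$$
\end{theorem}

The source term in the evolution of $R+\kappa$ is $Q=|\Ric+\omega|^2-m$. In Section \ref{sec-uniform} we show that $Q$ has size $e^{-t}$ as a quadratic form on $H^1$, which gives \eqref{uniform}. The singular fibres can contribute at this order. However, up to the square $(R+\kappa)^2$, the $(n,n)$-form $Q\omega^n$ is a polynomial in closed forms, and this forces a cancellation. We show in Section \ref{sec-leading} that $Q$ has size $e^{-3t/2}$ in $H^{-2}$, which gives \eqref{expansion}.

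Several tools come from earlier work. From \cite{ZZ26} we take the Sobolev inequality, the ultracontractivity, and the idea of localizing by the holomorphic sections of \cite{Sz25,LTZ26}. Chern-Weil identities were used to bound the Ricci curvature in $L^2$ by Tian-Zhang \cite{TZ16}, and Kato bounds along the Fano flow appear in Tian-Q.~Zhang \cite{TiZh15}. Lemma \ref{fibre} is a version, over a base of any dimension, of one-parameter estimates of Y.~Li \cite{Li24} and J.~Cao \cite{CaoJ26}. It uses auxiliary Monge-Amp\`ere equations as in \cite{GPS24}. Lemma \ref{alpha} rests on the positivity argument of Braun-Choi-Schumacher \cite{BCS}.

\section{Basic facts and estimates}

We write $\ep=e^{-t}$, $\theta=R+\kappa$, $\Box=\partial_t-\Delta$ and $dd^c=\sqrt{-1}\partial\bar\partial$. Constants $C,c>0$ depend only on $(X,\omega_0)$ unless we say otherwise. Objects on $Y$ are identified with their pull backs. An $(n,n)$-form is identified with its quotient by $\omega^n$. Integrals and volumes on $X$ refer to $dV$, and $\|g\|_{H^1}^2=\int(g^2+|\nabla g|^2)$. Products of currents with bounded potentials are Bedford-Taylor products; they obey Stokes' formula and do not charge analytic sets. We denote by $\cP_{t,s}$ the solution operator of $\Box w=0$, and by $e^{\tau\Delta}$ the heat semigroup of a fixed time slice.

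Fix a volume form $\Omega$ with $dd^c\log\Omega=\chi$. The flow can be written as
$$\omega=\ep\omega_0+(1-\ep)\chi+dd^c\varphi,\qquad u:=\dot\varphi+\varphi=\log\frac{\omega^n}{\ep^m\Omega},\qquad\varphi(0)=0.$$
Let $V_0=\int_{X_y}\omega_0^m$. The canonical metric $\beta:=\omega_{can}=\chi+dd^c\pc$ solves $\binom nmV_0\beta^\kappa=e^{\pc}f_*\Omega$. With $v=u-\pc$ we have
\begin{equation}\label{evol}
-\Ric=\beta+dd^cv,\qquad\partial_tv=-\theta,\qquad(\Box+1)\theta=Q:=|\Ric+\omega|^2-m.
\end{equation}
Let $\nabla_V$ and $\Delta_V$ be the gradient and Laplacian along the fibres, and put $E=\Ric+\omega_H$. The restriction of $\Ric$ to a fibre is $-dd^cu$, so on $X^o$
\begin{equation}\label{QE}
Q=|E|^2-2\Delta_Vu,\qquad|\Delta_Vu|\le C|E|.
\end{equation}
Let $\nu_y=\Omega/f_*\Omega$ be the Calabi-Yau probability measure on $X_y$. Define $G$ by $\omega^m|_{X_y}=\ep^mV_0e^G\nu_y$. At each point $\omega_H$ is the quotient metric on $TY^o$, and
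\begin{equation}\label{det}
\omega_H^\kappa=e^{v-G}\beta^\kappa,\qquad\int_{X_y}e^Gd\nu_y=1.
\end{equation}
When $m=0$, all statements about fibres are void and $G=0$.

\begin{lemma}\label{known}
The following estimates hold along \eqref{KRF}.

{\rm(a) (\cite{ST16,JS22})} $|\varphi|+|u|+|\nabla u|+|R|+\tr_\omega\chi+\diam(X,\omega)\le C$. In particular $dV$ is uniformly equivalent to $\Omega$, and $\chi\le C\beta$.

{\rm(b) (\cite[Theorem 1.2, Corollary 3.6]{ZZ26})} $\|g\|_{L^{2n/(n-1)}}\le C\|g\|_{H^1}$. For $0<\tau\le1$, both $e^{\tau\Delta}$ and $\cP_{t+\tau,t}$ have norm at most $C\tau^{-n}$ from $L^1$ to $L^\infty$.

{\rm(c) (\cite[Proposition 5.13]{Bam20})} If $g^2dV$ is the conjugate heat kernel measure at time $s$ based at $(x,t)$, then $\|g\|_{H^1}^2\le C(1+(t-s)^{-1})$.

{\rm(d) (\cite[Lemma 3.1]{BZ17})} If $\Box w=0$ on $[t-\tau,t]$ with $\tau\le1$, then $|\partial_tw(t)|\le C\tau^{-1}\sup|w|$.
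\end{lemma}

Give $\mathcal O_Y(1)$ the metric $h_{FS}e^{-m_0\pc}$. For a section $\sigma$ of $\mathcal O_Y(k)$ put $\|\sigma\|^2=\int_Y|\sigma|^2(k\beta)^\kappa$. Let $D_k=\sum|\sigma_i|^2$, where $\{\sigma_i\}$ is an orthonormal basis.

\begin{lemma}{\rm(\cite[Proposition 7, Theorem 15]{Sz25}, \cite[Theorems 2.1, 3.1, 3.2]{LTZ26})}\label{base}

{\rm(a)} The completion $(Y,d_Y)$ of $(Y^o,\beta)$ is homeomorphic to $Y$ and is a non-collapsed $\mathrm{RCD}(-1,2\kappa)$ space. So its balls $B(y,r)$, $r\le1$, have volume comparable to $r^{2\kappa}$ and satisfy a uniform Poincar\'e inequality.

{\rm(b)} $\pc$ is H\"older continuous for the Fubini-Study distance, with some exponent $\vartheta>0$.

{\rm(c)} For all multiples $k$ of some $k_0$, we have $C^{-1}\le D_k\le C$ and $|\sigma|+k^{-1/2}|\nabla\sigma|_\beta\le C\|\sigma\|$.
\end{lemma}

We put $U(y,r)=f^{-1}(B(y,r))$. Its volume is comparable to $r^{2\kappa}$.

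\begin{lemma}\label{cutoff}
Let $0<r\le1$. There is a function $\varphi_r$ on $Y$, smooth on $X$, with $|\varphi_r-\pc|\le Cr^2$ and the following properties. The form $\beta_r=\chi+dd^c\varphi_r$ is the holomorphic pull back of a K\"ahler metric with bisectional curvature at most $Cr^{-2}$, and $\beta_r\le C\beta$. There is a partition of unity $\{\xi_i\}$ on $Y$, smooth on $X$, subordinate to balls $B(y_i,Cr)$ with bounded overlap, whose members satisfy
\begin{equation}\label{xi}
d\xi\wedge d^c\xi\pm dd^c\xi\le Cr^{-2}\beta_r.
\end{equation}
\end{lemma}
\begin{proof}
Take a multiple $k$ of $k_0$ comparable to $r^{-2}$, and put $\varphi_r=\pc+(km_0)^{-1}\log D_k$. Then $\beta_r=(km_0)^{-1}\Phi^*\omega_{FS}$, where $\Phi$ is the map given by an orthonormal basis. At a point of $Y^o$ we may assume that at most $\kappa+1$ basis elements have nonzero $1$-jet. So Lemma \ref{base}(c) gives $\beta_r\le C\beta$.

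Given $y$, choose the basis so that only $\sigma_0$ is nonzero at $y$. The function $g=|\sigma_0|^2/D_k=\Phi^*(|Z_0|^2/|Z|^2)$ is $C/r$-Lipschitz, $g(y)=1$, and $\int_Yg\beta^\kappa\le Cr^{2\kappa}$. Hence $\{g>1/2\}$ contains only boundedly many $r$-separated points, and its component through $y$ has diameter at most $Cr$. On this component compose $g$ with a fixed smooth function equal to $0$ on $[0,2/3]$ and to $1$ on $[3/4,1]$, and extend by zero. The result equals $1$ on $B(y,r/C)$ and satisfies \eqref{xi}. Do this for the points of a maximal $r/C$-separated set, and divide by the sum.
\end{proof}

Adding up some of the $\xi_i$, we get $\xi$ satisfying \eqref{xi}, equal to $1$ on $U(y,r)$ and supported in $U(y,Cr)$. We call it a \emph{cut-off function for $U(y,r)$}.

Fix a nonzero rational $\kappa$-form $\varpi$ on $Y$. Choose a nonzero section of some $\mathcal O_Y(k)$ which vanishes on $Y\setminus Y^o$ and on the zeros and poles of $\varpi$. Let $\delta\le1$ be its squared Fubini-Study norm. Then $dd^c\log\delta\ge-C\chi$, and the \L ojasiewicz inequality gives
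\begin{equation}\label{loj}
\chi^\kappa\wedge\omega_0^m\ge c\,\delta^C\omega_0^n,\qquad\Big|\log\frac{f_*\Omega}{|\varpi|^2}\Big|\le C(1+|\log\delta|).
\end{equation}

\textbf{Convention.} From now on we fix $T\ge2$ and consider $0\le t\le T$. The letter $\ell$ denotes a quantity of the form $CT^C$, which may grow from line to line, and $A\lesssim B$ means $A\le\ell B$. Let $Z_N=\{\delta<e^{-NT}\}$, viewed in $Y$ or in $X$. Since $\delta^{-c}$ is integrable, $\vol Z_N\le Ce^{-cNT}$. We fix $N$, independent of $T$, so large that $Z:=Z_N$ satisfies
\begin{equation}\label{Z}
\vol Z\le e^{-10nT},
\end{equation}
and that $Z_{N/2}$ fills less than half of any coordinate ball of radius $e^{-T/\vartheta}$ in $X$.

\section{Convergence of the K\"ahler potential}

\subsection{Estimates on the fibres}

\begin{lemma}\label{fibre}
Let $y\notin Z_{3N}$, and let $\sigma=\omega_0+dd^c\phi$ be a K\"ahler form on $X_y$ with $\sigma^m\le e^{CT}\omega_0^m$. Then $\osc\phi\lesssim1$ and $\lambda_1(X_y,\sigma)^{-1}\lesssim1$.
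\end{lemma}
\begin{proof}
\textbf{Step 1: A Skoda inequality.} By \eqref{loj} and the implicit function theorem, there is $\varrho=e^{-CT}$ such that $(X_y,\omega_0)$ has uniformly bounded geometry, with holomorphic charts, at scale $100\varrho$. Let $B_x\subset X_y$ be the geodesic ball of radius $\varrho$ at $x$. In coordinates $z$ of $X$ centered at $x$, cut off a small multiple of $\log(|z|^2+\varrho^2)$. This gives $g$ with $|g|\le CT$ and $\omega_g=\omega_0+dd^cg\ge0$, such that $\omega_g\ge c\varrho^{-2}\omega_0$ on $B_x$.

Let $\phi$ be any smooth $\omega_0$-plurisubharmonic function on $X_y$ with $\sup\phi=0$. For $s<0$ and $L\ge1$ put $I_j=\{|\phi-s|\le jL\}$. Let $S=\omega_g^i\wedge\omega_0^{m-1-i}$. The measure $dd^c\phi\wedge S$ has total variation at most $C$. Integrating it against a truncation of $\phi-s$ gives $\int_{I_2}d\phi\wedge d^c\phi\wedge S\le CL$. Take a bump function $\eta$ at scale $L$ with $1_{I_1}\le\eta(\phi)\le1_{I_2}$. Then $dd^c\eta(\phi)\wedge S$ has total variation at most $C/L$, so Stokes' formula gives $\int_{X_y}\eta(\phi)(\omega_g^m-\omega_0^m)\le CT/L$. With volumes measured by $\omega_0^m$, we obtain for every $x$
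$$\frac{|I_1\cap B_x|}{|B_x|}\le C|I_2|+\frac{CT}L,\qquad\varrho^2\fint_{B_x}1_{I_2}|\nabla\phi|^2\le CL.$$
Let $L$ be a large multiple of $T$. The sets $I_2$ for $s=-5L,-10L,\dots$ are disjoint. So for some $s\in[-CL,-5L]$ the first quantity is at most $1/10$ for all $x$.

Let $w$ be $(\phi-s)/L$ truncated to $[-1,1]$. Then $\fint_{B_x}w^2\ge9/10$, while the variance of $w$ on $B_x$ is at most $C/L\le1/2$ by the Poincar\'e inequality. So the continuous function $x\mapsto\fint_{B_x}w$ has no zero. It is positive at a maximum point of $\phi$, where $\fint_{B_x}\phi\ge-C$. Since $X_y$ is connected, it is positive everywhere. Thus $\sup_{B_x}\phi\ge-CT$ for all $x$. The local Skoda-H\"ormander inequality now gives $\int_{X_y}e^{-\phi/CT}\omega_0^m\le C$.

\textbf{Step 2: The oscillation.} By Step 1 and H\"older's inequality, $\int e^{-\phi/\ell}\sigma^m\le C$ with $\ell=CT^2$, for every $\omega_0$-plurisubharmonic $\phi$ with $\sup\phi=0$. We apply Ko\l odziej's argument \cite{Kol98}; see \cite{GZ17}. The comparison of capacities gives $\sigma^m(F)\le C\ell^{2m}\mathrm{Cap}(F)^2$ for Borel sets $F$. Let $\phi$ now be the normalized potential of $\sigma$, and put $M(s)=\sigma^m(\{\phi<-s\})$. Then $M(s)\le Ce^{-s/\ell}$, and the comparison principle gives $h^{2m}M(s+h)\le C\ell^{2m}M(s)^2$ for $0<h\le1$. De Giorgi iteration starting from $s=C\ell\log\ell$ gives $\osc\phi\lesssim1$.

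\textbf{Step 3: The eigenvalue.} Let $\Delta_\sigma w=-\lambda w$ with $\lambda>0$ and $\sup|w|=1$. Let $s$ be larger than a median of $w$. Choose a smooth function $0<h\le2$ with mean $1$ and $h\ge4/3$ on $\{w\ge s\}$, and solve $(\sigma+dd^c\phi')^m=h\sigma^m$. By Step 2, $\osc\phi'\lesssim1$. On $\{w\ge s\}$ we have $\Delta_\sigma\phi'\ge\log h\ge1/4$, so $w+4\lambda\phi'$ is subharmonic there. Hence $\sup w\le s+\ell\lambda$. The same holds for $-w$, so $1\le\osc w\lesssim\lambda$.
\end{proof}

By Lemma \ref{known}(a), $\chi^\kappa\wedge\omega^m\le C\omega^n\le C\ep^m\omega_0^n$. So by \eqref{loj} the lemma applies to $\ep^{-1}\omega|_{X_y}$:
\begin{equation}\label{gap}
\osc_{X_y}\varphi\lesssim\ep,\qquad\lambda_1(X_y,\omega)^{-1}\lesssim\ep\qquad(y\notin Z).
\end{equation}

\begin{lemma}\label{alpha}
There are $0\le A\lesssim1$ and $\rho\in C^\infty(X)$ with $|\rho|\lesssim1$ such that $\alpha=\omega_0+A\chi+dd^c\rho$ is semipositive on $X$, and $\alpha^m|_{X_y}=V_0\nu_y$ for $y\notin Z$.
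\end{lemma}
\begin{proof}
If $m=0$, take $\alpha=\omega_0$. Otherwise let $\omega_{SRF}=\omega_0+dd^c\rho_0$ be Ricci flat on the fibres over $Y^o$. Normalize it by $\sum_{j=0}^m\int_{X_y}\rho_0\,\omega_{SRF}^j\wedge\omega_0^{m-j}=0$. Then $f_*\omega_{SRF}^{m+1}=f_*\omega_0^{m+1}\ge0$.

Let $y\notin Z_{3N}$. By Lemma \ref{fibre}, $|\rho_0|\lesssim1$ and $\lambda_1(X_y,\omega_{SRF})^{-1}\lesssim1$. For a Ricci flat metric, $\diam^2\le C/\lambda_1$ \cite{Che75}, and the Green function for the normalized volume is at least $-C\diam^2$ \cite{BM87}. Let $e\in T_yY$ and let $\tilde e$ be its $\omega_{SRF}$-horizontal lift. The function $w=\omega_{SRF}(\tilde e,\bar{\tilde e})$ has nonnegative mean on $X_y$. By \cite{BCS} it satisfies, in the Ricci flat metric,
$$\Delta w=\omega_{WP}(e,\bar e)-|\bar\partial\tilde e|^2\le\omega_{WP}(e,\bar e),\qquad\omega_{WP}=\chi+dd^c\rho_1,\quad\rho_1=-\log\frac{f_*\Omega}{|\varpi|^2}.$$
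Green's formula gives $\omega_{SRF}+A_1\omega_{WP}\ge0$ outside $Z_{3N}$, for some $A_1\lesssim1$.

By \eqref{loj}, $|\rho_0+A_1\rho_1|\le A_2-1$ outside $Z_{3N}$, for some $A_2\lesssim1$. Let $\rho$ be a regularized maximum of $\rho_0+A_1\rho_1+A_2\log\delta$ and the constant $-2A_2NT$. It equals the first function outside $Z$ and the second near $\partial Z_{3N}$. Extend it to $Z_{3N}$ as a constant, and take $A=A_1+CA_2$.
\end{proof}

\subsection{Rate of convergence of the potential}
Put
$$a=\ep\alpha,\qquad b=(1-(A+1)\ep)\beta,\qquad\hat\omega=a+b,\qquad\psi=\varphi-\ep\rho-(1-(A+1)\ep)\pc.$$
Then $\omega=\hat\omega+dd^c\psi$, $\dot\psi+\psi=v$, and $|\psi-(\varphi-\pc)|\lesssim\ep$. Outside $Z$ we have
\begin{equation}\label{ab}
\tbinom nma^m\wedge b^\kappa=e^{-v}(1-(A+1)\ep)^\kappa\omega^n.
\end{equation}

\begin{proposition}\label{potential}
We have $|\psi|+|\varphi-\pc|\lesssim\ep$ on $X\times[0,T]$.
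\end{proposition}
\begin{proof}
Let $t_0=\log(2A+2)$. Since $e^{t_0}\lesssim1$, we may assume $t\ge t_0$. Then $b\ge\beta/2$.

\textbf{Step 1: Lower bound.} We have $\Delta\psi=n-\tr_\omega\hat\omega\le n$. Outside $Z$, \eqref{ab} gives $\Delta\psi\le\log(\omega^n/\hat\omega^n)\le v+\ell\ep$. So $(\Box+1)\psi\ge-\ell\ep-C1_Z$ as distributions. By Lemma \ref{known}(b) and \eqref{Z}, the heat potential of $1_Z$ is at most $Ce^{-T}$. Duhamel's formula gives $\psi\ge-\ell\ep$.

\textbf{Step 2: An inequality on the base.} On $Y\setminus Z$ put $\bar\psi=\int_{X_y}\psi\,d\nu_y$ and $\gamma=V_0^{-1}f_*\alpha^{m+1}$. Since $\alpha\ge0$ and $\omega_H$ is the quotient metric,
$$\ep\gamma+b+dd^c\bar\psi=V_0^{-1}f_*(\omega\wedge\alpha^m)\ge\int_{X_y}\omega_H\,d\nu_y.$$
By \eqref{det}, $\tr_\beta\omega_H\ge\kappa+v-G$, and $\int G\,d\nu_y\le0$ by Jensen's inequality. Taking traces gives
\begin{equation}\label{subsol}
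(\partial_t-\Delta_\beta)(e^t\bar\psi)\le\tr_\beta\gamma.
\end{equation}

We claim that $\gamma\le\ell\chi+dd^cq$ on $Y\setminus Z$, for a smooth $q$ with $|q|\lesssim1$. The form $V_0\gamma$ differs from $\gamma_0=f_*\omega_0^{m+1}$ by $(m+1)AV_0\chi$ and by $dd^c$ of a function bounded by $C\sup|\rho|$. So it suffices to treat $\gamma_0$.

Take a projective resolution $Y'\to Y$ which is an isomorphism over the smooth locus. There $\gamma_0$ extends to a closed positive current $\gamma_1+dd^cq_1$, with $\gamma_1$ smooth and $q_1\le0$ quasi-plurisubharmonic. The averages of $q_1$ over small balls of radius $s$ are at least $C\log s$. Also $\gamma_0\le C\delta^{-C}\chi$ by \eqref{loj}. The mean value inequality on a ball of radius $c\,\delta(y)^C$ therefore gives $q_1\ge-C(1+|\log\delta|)$. Finally, by Kodaira's lemma, $\gamma_1\le C\chi+dd^cq_2$ off the exceptional divisor, where $q_2$ has logarithmic poles along it. This proves the claim.

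\textbf{Step 3: Upper bound.} Fix $t$, and consider the coordinate ball of radius $e^{-T/\vartheta}$ at a maximum point of $\varphi-\pc$. The sub-mean inequality for $\varphi$ and Lemma \ref{base}(b) show that $\varphi-\pc$ is within $Ce^{-T}$ of its maximum on half of this ball. By the choice of $N$ and \eqref{gap}, there is $y_t\notin Z_{N/2}$ with
\begin{equation}\label{yt}
e^t\bar\psi(y_t)\ge e^t\sup_X\psi-\ell.
\end{equation}
Put $\Psi=e^t\bar\psi+q+A_3\log\delta-A_4t$ on $(Y\setminus Z)\times[t_0,T]$. By \eqref{yt} we can choose $A_3\lesssim1$ so that $\Psi(y_t,t)>\sup_{\partial Z}\Psi(\cdot,t)$ for all $t$. By \eqref{subsol} and $\chi\le C\beta$, we can then choose $A_4\lesssim1$ so that $(\partial_t-\Delta_\beta)\Psi<0$. So $\Psi$ attains its maximum at $t_0$, and $\Psi\le\ell$. Evaluating at $y_t$ gives $\sup_X\psi\le\ell\ep$.
\end{proof}

\begin{corollary}\label{schwarz}
We have $e^{-\ell}\omega_0\le\omega\le e^\ell\omega_0$. Moreover there is $e^2\le\ell_0\lesssim1$ such that, whenever $r_0:=\sqrt{\ell_0\ep}\le1$,
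$$b\ge\beta/2,\qquad|\psi|\le r_0^2,\qquad\beta_r\le C\omega\ \ (r_0\le r\le1),\qquad\diam(X_y,\omega)\le r_0\ \ (y\notin Z).$$
\end{corollary}
\begin{proof}
Put $W_r=\varphi-(1-\ep)\varphi_r$. Then $|W_r|\le\ell\ep+Cr^2$ and
$$\Box W_r\ge\ep\tr_\omega\omega_0+(1-\ep)\tr_\omega\beta_r-C.$$
The parabolic Schwarz lemma gives $\Box\log\tr_\omega\omega_0\le1+C\tr_\omega\omega_0$. Apply the maximum principle to $\log\tr_\omega\omega_0-Ce^tW_r$ with $r^2=e^{-T}$. We get $\tr_\omega\omega_0\le e^\ell$. The bound $\omega\le e^\ell\omega_0$ then follows from $\omega^n\le C\omega_0^n$.

For $r\ge r_0(t)$ we have $|W_r|\le Cr^2$ on $[t-1,t]$, and $\Box\log\tr_\omega\beta_r\le1+Cr^{-2}\tr_\omega\beta_r$. So $\Psi=\log\tr_\omega\beta_r-Cr^{-2}W_r$ satisfies $\Box\Psi\le r^{-2}(C-ce^\Psi)$ on this interval. Comparison with the corresponding ODE gives $\Psi\le C$ after time $r^2$, whatever the initial value.

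Finally let $y\notin Z$. Balls of radius $\sqrt\ep$ in $(X_y,\omega)$ have relative volume at least $e^{-\ell}$. By Gromov-Milman \cite{GM83}, two such sets are within distance $\ell\lambda_1^{-1/2}$ of each other. Now use \eqref{gap} and enlarge $\ell_0$.
\end{proof}

\section{Heat kernel and Hardy inequality along the flow}

In this section the time $t$ is fixed. For a smooth function $w$ we have $(\Delta w)^2-|dd^cw|^2=n(n-1)(dd^cw)^2\wedge\omega^{n-2}$. Stokes' formula therefore gives
\begin{equation}\label{hess}
\int g^2|dd^cw|^2\le C\int g^2(\Delta w)^2+C\sup|\nabla w|^2\int|\nabla g|^2.
\end{equation}
Taking $w=u$, we get
\begin{equation}\label{form}
\int g^2|\Ric|^2\le C\|g\|_{H^1}^2.
\end{equation}
Let $H_\tau$ be the kernel of $e^{\tau\Delta}$ with respect to $dV$. Let $d_t$ and $B_t(x,r)$ denote the distance and the balls of $\omega(t)$.

\begin{lemma}\label{kato}
The metrics $\omega(t)$ are uniformly volume doubling, $\lambda_1(t)\ge c$, and for $0<\tau\le1$
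$$H_\tau(x,x')+\sqrt\tau|\nabla H_\tau|(x,x')\le\frac{C}{\vol B_t(x,\sqrt\tau)}e^{-d_t(x,x')^2/C\tau}.$$
\end{lemma}
\begin{proof}
By Lemma \ref{known}(b), the entropy $\int H_\tau\log H_\tau$ lies between $0$ and $C+n|\log\tau|$. Its derivative is $-\int|\nabla H_\tau|^2/H_\tau$. Applying \eqref{form} with $g=\sqrt{H_s}$ and the Cauchy-Schwarz inequality, we get
$$\int_\tau^{2\tau}\!\!\int|\Ric|\,H_s(x,\cdot)\,ds\le C\sqrt{\tau(1+|\log\tau|)}.$$
So the Kato constant $\sup_x\int_0^{\tau_0}\int|\Ric|H_s(x,\cdot)\,ds$ tends to $0$ with $\tau_0$, uniformly in $t$. On closed manifolds with bounded diameter and Kato constant below a dimensional threshold, the stated estimates hold with uniform constants; see \cite[Theorem E]{Car19} and \cite[Section 2]{CMT24}.
\end{proof}

For the rest of the section assume $r_0\le1$. Let $r_0\le r\le1$ and let $\xi$ be a cut-off function for $U(y,r)$. Then $|dd^c\xi|\le Cr^{-2}$ and $|\psi|\le r_0^2$, and
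$$\int\xi\,(\hat\omega-\omega)\wedge\hat\omega^{j-1}\wedge\omega^{n-j}=-\int\psi\,dd^c\xi\wedge\hat\omega^{j-1}\wedge\omega^{n-j}.$$
Induction on $j$ gives
\begin{equation}\label{CLN}
\int_{U(y,r)}(\omega+\hat\omega)^n\le Cr^{2\kappa},\qquad\Big|\int\xi\,(\hat\omega^n-\omega^n)\Big|\le Cr_0^2r^{2\kappa-2}.
\end{equation}

\begin{lemma}\label{distance}
The quantities $d_t(x,x')+r_0$ and $d_Y(f(x),f(x'))+r_0$ are uniformly comparable.
\end{lemma}
\begin{proof}
Cut-off functions at scale $r\ge r_0$ are $C/r$-Lipschitz for $\omega$. Hence $d_Y(f(x),f(x'))\le C(d_t(x,x')+r_0)$.

For the converse, let $g=d_t(x,\cdot)$, and let $\bar g$ be its fibre average with respect to $\omega^m$. The differential of $\bar g$ is the fibre average of the horizontal differential of $g$. So $d\bar g\wedge d^c\bar g\le C\ep^{-m}f_*\omega^{m+1}$ on $Y^o$, and by \eqref{CLN}
$$\int_{B(y,Cr_0)}|\nabla\bar g|_\beta^2\,\beta^\kappa\le C\int_{U(y,Cr_0)}\omega^{m+1}\wedge\beta^{\kappa-1}\le Cr_0^{2\kappa}.$$
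The set $Y\setminus Y^o$ has zero capacity, since $\beta$ has bounded potentials. So the Poincar\'e inequality on $Y$ applies to $\bar g$. Also $|g-\bar g|\le Cr_0$ outside $Z$, by Corollary \ref{schwarz}. Let $\hat g(y)$ be the average of $g$ over $U(y,r_0)$. Using \eqref{Z}, and then a chain of balls, we get
\begin{equation}\label{mean}
\fint_{U(y,3r_0)}|g-\hat g(y)|\le Cr_0,\qquad|\hat g(y)-\hat g(y')|\le C(d_Y(y,y')+r_0).
\end{equation}

We claim that $s:=\hat g(f(x))\le Cr_0$. Fix a small $\eta>0$, and suppose $\eta s\ge r_0$. By \eqref{mean}, $B_t(x,Cs)$ contains half of $U(f(x),s)$. So doubling gives $\vol B_t(x,\eta s)\ge c(\eta)s^{2\kappa}$. On the other hand, $B_t(x,\eta s)$ lies over $B(f(x),C\eta s)$, where $\hat g\ge s/2$ if $\eta$ is small enough. By \eqref{mean} and Chebyshev's inequality, its volume is at most $C(r_0/s)s^{2\kappa}$. This proves the claim.

Now average the triangle inequality $d_t(x,x')\le d_t(x,\cdot)+d_t(x',\cdot)$ over $U(f(x'),r_0)$, and use the claim and \eqref{mean}.
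\end{proof}

By Lemmas \ref{kato} and \ref{distance}, for $r_0^2/2\le\tau\le1$,
\begin{equation}\label{gauss}
H_\tau+\sqrt\tau|\nabla H_\tau|\le\Gamma_\tau(x,x'):=C\tau^{-\kappa}e^{-d_Y(f(x),f(x'))^2/C\tau}.
\end{equation}
We also write $\Gamma_\tau$ for the integral operator with this kernel. Given $P\in[r_0^2,1]$ and a function $\mu\ge0$, define
$$\|\mu\|_*=\sup\Big\{r^{2-2\kappa}\int_{U(y,r)}\mu\ :\ y\in Y,\ \sqrt P\le r\le1\Big\}.$$
Summing over annuli gives
\begin{equation}\label{morrey}
\Gamma_\tau\mu\le C\tau^{-1}\|\mu\|_*\quad(P/2\le\tau\le1),\qquad\int\mu\le C\|\mu\|_*.
\end{equation}
The next lemma is a Hardy inequality of Fefferman-Phong type.

\begin{lemma}\label{hardy}
Suppose $\int\mu g^2\le C\int g^2+CP\int|\nabla g|^2$ for all $g$. Then $\int\mu g^2\lesssim(P+\|\mu\|_*)\|g\|_{H^1}^2$.
\end{lemma}
\begin{proof}
Write
$$g=(g-e^{P\Delta}g)-\int_P^1e^{\tau\Delta/2}\big(\Delta e^{\tau\Delta/2}g\big)\,d\tau+e^\Delta g.$$
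By the hypothesis and the spectral theorem, the first term has norm at most $C\sqrt P\|\nabla g\|_{L^2}$ in $L^2(\mu\,dV)$. For $P/2\le\tau\le1$, \eqref{gauss} and \eqref{morrey} give
$$\int\mu\,(e^{\tau\Delta}w)^2\le\int w^2e^{\tau\Delta}\mu\le C\tau^{-1}\|\mu\|_*\int w^2.$$
Since $\|\Delta e^{\tau\Delta/2}g\|_{L^2}\le\tau^{-1/2}\|\nabla g\|_{L^2}$, the other two terms have norm at most $C(1+|\log P|)\|\mu\|_*^{1/2}\|g\|_{H^1}$. Finally $|\log P|\le T$.
\end{proof}

\section{The uniform estimate: proof of Theorem \ref{ricci}}\label{sec-uniform}

Put
$$\Lambda=\ell_0+\sup_{X\times[0,T]}e^t|v|,\qquad P=P(t)=\Lambda e^{-t}.$$
Thus $|v|\le P$ and $P\ge r_0^2\ge\ep$. Our estimates will be linear in $P$, and we will deduce at the end that $\Lambda\lesssim1$. In the next three lemmas we assume $P(t)\le e^{-3}$.

\subsection{Local estimates}

\begin{lemma}\label{local}
{\rm(a)} $\int g^2|\Ric|^2\le C\int g^2+CP\int|\nabla g|^2$.

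{\rm(b)} For $t-1\le t_1\le t_2\le t$, we have $\int_{t_1}^{t_2}\cP_{t_2,s}|\Ric(s)|^2ds\le C(t_2-t_1+P)$.

{\rm(c)} $\theta^2\lesssim P$.
\end{lemma}
\begin{proof}
We run the gradient estimate of \cite{ST16} at the scale $r=\sqrt{P(t-2)}$. Let $w=u-\varphi_r$. On $[t-2,t]$ we have $|w|\le Cr^2$, $\beta_r\le C\omega$, $\Ric=-\beta_r-dd^cw$ and $\Box w=\tr_\omega\beta_r-\kappa$. Hence
\begin{gather*}
\Box\tr_\omega\beta_r\le Cr^{-2}-c|\nabla\tr_\omega\beta_r|^2,\qquad\Box w^2\le Cr^2-2|\nabla w|^2,\\
\Box|\nabla w|^2\le|\nabla w|^2-|dd^cw|^2+2|\nabla w||\nabla\tr_\omega\beta_r|.
\end{gather*}
Let $\eta\in[0,1]$ be a function of time with $|\eta'|\le r^{-2}$. For a large constant $C_1$,
$$\Box\big(\eta|\nabla w|^2+r^2\tr_\omega\beta_r+C_1r^{-2}w^2\big)\le C-\eta|dd^cw|^2.$$
Letting $\eta$ rise from $0$ to $1$ in time $r^2$ gives $|\nabla w|^2\le Cr^2$ on $[t-1,t]$. So (a) follows from \eqref{hess}. Taking $\eta=1$ and integrating gives (b).

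For (c), put $h=\sqrt P$ and $t_j=t-2^jh$ for $1\le j\le j_0$, where $1/2<2^{j_0}h\le1$. Apply Duhamel's formula to $\Box\theta=|\Ric|^2+R$, starting at $t_{j_0}$, and evaluate on $[t-h,t]$. By (b), the sources after time $t_1$ contribute $O(h)$. The sources in $[t_{j+1},t_j]$ contribute a solution of the heat equation on $[t_j,t]$ of size $O(2^jh)$. By Lemma \ref{known}(d), its time derivative is bounded on $[t-h,t]$. The same holds for the contribution of $\theta(t_{j_0})$. So $\theta(x,\cdot)$ oscillates by at most $Ch|\log h|$ on $[t-h,t]$. Its integral over this interval is $O(P)$, because $\partial_tv=-\theta$. This proves (c).
\end{proof}

Put $J=\chi^\kappa\wedge\omega^m/\omega^n$. On a smooth fibre, the conditional measure of $dV$ is proportional to $J^{-1}\omega^m$. We have $J\le C$ on $X$. Outside $Z$ we have $J\ge e^{-\ell}$, by \eqref{loj} and Corollary \ref{schwarz}.

\begin{lemma}\label{vertical}
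{\rm(a)} $\int_{X\setminus Z}g^2|\nabla\log J|^2\lesssim\|g\|_{H^1}^2$.

{\rm(b)} Let $y\notin Z$, let $\phi$ be smooth on $X_y$, and let $h\ge0$ be Lipschitz and not identically zero. Define the constant $\phi_h$ by $\int_{X_y}h(\phi-\phi_h)\omega^m=0$. Then, with respect to $\omega^m$ on $X_y$,
$$\int h^2|\nabla_V\phi|^2+\frac1\ep\int h^2(\phi-\phi_h)^2\lesssim\ep\int h^2(\Delta_V\phi)^2+(\osc\phi)^2\int|\nabla_Vh|^2.$$

{\rm(c)} $\big|\int g^2\Delta_Vu\big|\le\frac18\int g^2|E|^2+\ell P\|g\|_{H^1}^2$.
\end{lemma}
\begin{proof}
(a) Up to a constant factor, $J$ is the squared norm of the holomorphic section $\Lambda^\kappa df$. So $\Delta\log J\ge-C(1+|\Ric|)$ where $J>0$. The smooth function $q=\log(1+e^\ell J)$ satisfies the same inequality on $X$, and $0\le q\lesssim1$. Multiply by $g^2q$, integrate, and use \eqref{form}. This gives $\int g^2|\nabla q|^2\lesssim\|g\|_{H^1}^2$. Outside $Z$ we have $|\nabla\log J|\le2|\nabla q|$.

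(b) Let $M=\osc\phi$ and $\mathcal E=\int|\nabla_Vh|^2$. Note that $|\phi-\phi_h|\le M$. By \eqref{gap} and by integration by parts,
\begin{align*}
\|h(\phi-\phi_h)\|^2&\le\ell\ep\big(\|h\nabla_V\phi\|^2+M^2\mathcal E\big),\\
\|h\nabla_V\phi\|^2&\le\|h(\phi-\phi_h)\|\,\|h\Delta_V\phi\|+2M\sqrt{\mathcal E}\,\|h\nabla_V\phi\|.
\end{align*}
These two inequalities imply (b).

(c) On a fibre outside $Z$, apply (b) with $h=|g|J^{-1/2}$ and $\phi=u$. Here $\osc\phi\le2P$. For any fixed $\eta>0$,
$$\Big|\int h^2\Delta_Vu\Big|\le2\|h\nabla_Vu\|\sqrt{\mathcal E}\le\eta\int h^2(\Delta_Vu)^2+\ell P\mathcal E.$$
Integrate over $Y\setminus Z$, and use (a) and \eqref{QE}. On $Z$ use $|\Delta_Vu|\le\frac1{16}|E|^2+C$. By the Sobolev inequality and \eqref{Z}, $\int_Zg^2\le C\ep\|g\|^2_{H^1}$.
\end{proof}

\subsection{A Chern-Weil estimate}
Put $\tilde a=a+(A+1)\ep\beta$, and define
$$\mu_0=\sum_{j=2}^\kappa\tilde a^{m+j}\wedge\beta^{\kappa-j},\qquad
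\mu_1=\sum_{j=1}^\kappa\tilde a^{m+j}\wedge\beta^{\kappa-j},\qquad
\mu_2=\ep^{-1}d\psi\wedge d^c\psi\wedge(\omega+\hat\omega)^{n-1}.$$

\begin{lemma}\label{chernweil}
We have $\int\mu_0\lesssim\ep^2$ and $\|\mu_1+\mu_2\|_*\lesssim P$. Let $K$ be a smooth function on $X$ pulled back from $Y$. Suppose $\pm dd^cK\le k\beta_r$, for a function $k\ge0$ and some $r\in[r_0,1]$. Then
\begin{equation}\label{CW}
\Big|\int KQ\Big|\le C\int|\nabla K||\nabla v||E|+\ell\int|K|(\theta^2+\mu_0)+\ell\int k\big(|\nabla v|^2+\ep\mu_1+\ep\mu_2\big).
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1: The densities.} The bound for $\int\mu_0$ is cohomological, since $[\tilde a]=\ep([\omega_0]+(2A+1)[\chi])$ and $\chi^{\kappa+1}=0$. By \eqref{ab},
$$\hat\omega^n-(1-\ell P-1_Z)\,\omega^n\ge\sum_{j\ge1}a^{m+j}\wedge b^{\kappa-j}\ge0.$$
By \eqref{CLN} and \eqref{Z}, the left side has norm $\|\cdot\|_*\lesssim P$. So the same is true of $|\hat\omega^n-\omega^n|$, and of $\mu_1\le C\sum_{j\ge1}a^{m+j}\wedge b^{\kappa-j}+\ell\ep\,\hat\omega^n$.

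Let $S=\sum_j\omega^j\wedge\hat\omega^{n-1-j}$, and let $\xi$ be a cut-off function for $U(y,r)$ with $r\ge\sqrt P$. Then
$$\int\xi\,d\psi\wedge d^c\psi\wedge S=\frac12\int\psi^2dd^c\xi\wedge S+\int\xi\psi\,(\hat\omega^n-\omega^n)\lesssim\ep Pr^{2\kappa-2}.$$
This bounds $\mu_2$.

\textbf{Step 2: Replacing $-\Ric$ by $\beta$.} For real $(1,1)$-forms put
\begin{gather*}
\{\gamma,\gamma'\}=n(n-1)\gamma\wedge\gamma'\wedge\omega^{n-2}=\tr\gamma\,\tr\gamma'-\langle\gamma,\gamma'\rangle,\\
\cB(\gamma)=\{\gamma,\gamma\}-2(\kappa-1)\tr\gamma+\kappa(\kappa-1).
\end{gather*}
Expanding the squares gives $Q=\theta^2-\cB(-\Ric)$. Let $\gamma$ be the $(1,1)$-part of $dK\wedge d^cv$. Since $dK$ vanishes on the fibres, $\{\omega_H,\gamma\}=(\kappa-1)\tr\gamma$. Insert $\beta=-\Ric-dd^cv$ and use Stokes' formula:
$$\int K\big(\cB(\beta)-\cB(-\Ric)\big)=-2\int\{E,\gamma\}-\int\{dd^cK,dv\wedge d^cv\}.$$
Since $\beta_r\le C\omega$, both terms are allowed in \eqref{CW}.

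\textbf{Step 3: The term $\cB(\beta)$.} Let $s_1,\dots,s_\kappa$ be the eigenvalues of $\beta$ on the horizontal space. Then
$$z^{-m}\big(\beta+z(\omega-\beta)\big)^n=\prod_i\big(1+(z-1)(1-s_i)\big).$$
The second derivative of the right side at $z=1$ is $\cB(\beta)$. Hence
$$\cB(\beta)=\sum_{j=2}^\kappa j(j-1)\binom n{m+j}(\omega-\beta)^{m+j}\wedge\beta^{\kappa-j}.$$
Only powers $i=m+j\ge m+2$ of $\omega-\beta$ occur here; this is the cancellation we need. Write $\omega-\beta=a'+dd^c\psi$, where $a'=a-(A+1)\ep\beta$. Then
$$(\omega-\beta)^i=a'^i+i\,a'^{i-1}\wedge dd^c\psi+(dd^c\psi)^2\wedge S_i,$$
where $S_i$ is a polynomial in $a'$ and $\omega-\beta$. By Stokes' formula, $\int K(\omega-\beta)^i\wedge\beta^{n-i}$ equals
$$\int Ka'^i\wedge\beta^{n-i}+i\int\psi\,dd^cK\wedge a'^{i-1}\wedge\beta^{n-i}-\int d\psi\wedge d^c\psi\wedge dd^cK\wedge S_i\wedge\beta^{n-i}.$$
We have $\pm a'\le\tilde a\le\hat\omega$, $\pm dd^cK\le Ck\beta$ and $\beta\le2\hat\omega$. So the three terms are bounded by $C\int|K|\mu_0$, $\ell\ep\int k\mu_1$ and $C\ep\int k\mu_2$ respectively.
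\end{proof}

\subsection{Rate of convergence of scalar curvature}

{\bf Proof of Theorem \ref{ricci} and of \eqref{uniform}}:

\textbf{Step 1: The Ricci tensor.} Assume $P\le e^{-3}$. Let $\xi$ be a cut-off function for $U(y,r)$ with $r\ge\sqrt P$. With $q=2P-v\in[P,3P]$ we have
\begin{equation}\label{cacc}
\int\xi|\nabla v|^2=\frac12\int q^2\Delta\xi+\int\xi q\,\Delta v.
\end{equation}
Since $\Delta v=-R-\tr_\omega\beta\le C$, it follows that $\int_{U(y,r)}|\nabla v|^2\le CPr^{2\kappa}$. Apply \eqref{CW} with $K=\xi^2$. By Lemma \ref{local}(c) and $\mu_0\le\mu_1$,
$$\Big|\int\xi^2Q\Big|\le\frac14\int\xi^2|E|^2+\ell Pr^{2\kappa-2}.$$
Now $|E|^2=Q+2\Delta_Vu$ and $\|\xi\|_{H^1}^2\le Cr^{2\kappa-2}$. So Lemma \ref{vertical}(c) gives $\||E|^2\|_*\lesssim P$. By Lemmas \ref{hardy}, \ref{local}(a) and \ref{vertical}(c),
\begin{equation}\label{formQ}
\int g^2|E|^2+\Big|\int g^2Q\Big|\lesssim P\|g\|_{H^1}^2.
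\end{equation}
When $P\ge e^{-3}$, this inequality follows from \eqref{form}.

\textbf{Step 2: The scalar curvature.} By \eqref{evol},
$$e^t\theta(t)=\cP_{t,0}\theta(0)+\int_0^te^s\cP_{t,s}Q(s)\,ds.$$
Assume $P(t)\le e^{-3}$. By Lemma \ref{local}(b), the interval $[t-P(t),t]$ contributes $O(\Lambda)$. For earlier times, \eqref{formQ} and Lemma \ref{known}(c) give $e^s|\cP_{t,s}Q|\lesssim\Lambda(1+(t-s)^{-1})$. Hence $e^t|\theta|\lesssim\Lambda$. This is trivial when $P(t)\ge e^{-3}$.

\textbf{Step 3: The bound for $\Lambda$.} Fix $x$ and put $w(t)=e^t(\varphi-\pc)(x,t)$. Then $w'=e^tv$ and $w''=e^t(v-\theta)$. By Proposition \ref{potential} and Step 2, $|w|\le\ell$ and $|w''|\le\ell\Lambda$ on $[0,T]$. Taylor's formula with step $1/(2\ell)$ gives $|w'|\le4\ell^2+\Lambda/2$. So $\Lambda\lesssim1$, that is,
\begin{equation}\label{Peps}
|v|+|\theta|+P\lesssim\ep.
\end{equation}
Taking $T=\max(t,2)$ in \eqref{Peps} and \eqref{formQ} proves \eqref{uniform} and Theorem \ref{ricci}. \qed

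\section{The leading term: proof of Theorem \ref{main}}\label{sec-leading}

\subsection{Integral estimates}
Put
$$\mu=|E|^2+\mu_1+\mu_2+\ep^{-1}|\nabla v|^2+\ep|\nabla_V\log J|^2\,1_{X\setminus Z}.$$

\begin{lemma}\label{mu}
If $P\le e^{-3}$, then $\|\mu\|_*\lesssim\ep$.
\end{lemma}
\begin{proof}
By \eqref{Peps}, Lemma \ref{chernweil}, Lemma \ref{vertical}(a) and \eqref{formQ}, only the term $\ep^{-1}|\nabla v|^2$ remains. We estimate the last integral in \eqref{cacc} more carefully.

Fix a fibre outside $Z$, and integrate on it with respect to the probability measure proportional to $\omega^m$. The conditional measure of $dV$ has density $h^2$, where $h$ is a constant multiple of $J^{-1/2}$. Thus $\int h^2=1$ and $h\le e^\ell$. Also $2\log h=v-G+O(P)$. By \eqref{det} and \eqref{Peps},
$$\Delta v=\kappa-\theta-\tr_\omega\beta\le v-G-\theta\le2\log h+\ell\ep.$$
Let $\mathcal E=\int|\nabla_Vh|^2$. By \eqref{gap},
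$$\int h(h-1)=\frac12\int(h-1)^2=1-\int h\le1-\Big(\int h\Big)^2\lesssim\ep\mathcal E.$$
For $0<h\le e^\ell$ we have $h^2\log h\le h(h-1)+C\ell(h-1)^2$. Recall that $0\le q\lesssim\ep$. Lemma \ref{vertical}(b) with $\phi=q$ gives
$$\int qh^2\log h\le\|h(q-q_h)\|\,\|h-1\|+\ell\ep^2\mathcal E\lesssim\ep\int h^2|E|^2+\ep^2\mathcal E.$$
Multiply by $\xi$ and integrate over $Y\setminus Z$. On $Z$ use $\Delta v\le C$ and \eqref{Z}. We obtain $\int\xi q\Delta v\le\ell\ep^2r^{2\kappa-2}$. So \eqref{cacc} gives $\int\xi|\nabla v|^2\lesssim\ep^2r^{2\kappa-2}$.
\end{proof}

\begin{proposition}\label{weak}
For every $K\in C^\infty(X)$,
$$\Big|\int KQ\Big|\lesssim\ep\|K\|_{H^1},\qquad\Big|\int KQ\Big|\lesssim\ep^{3/2}\big(\|K\|_{L^2}+\|\Delta K\|_{L^2}\big).$$
\end{proposition}
\begin{proof}
The first estimate follows from \eqref{formQ} by polarization, pairing $K$ with the constant $1$. It implies the second when $P\ge e^{-3}$, and it gives $\|e^{\tau\Delta}Q\|_{L^2}\lesssim\ep\tau^{-1/2}$ for $\tau\le1$. Assume $P\le e^{-3}$. We claim that
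\begin{equation}\label{claim}
\|e^{\tau\Delta}Q\|_{L^2}\lesssim\ep^{3/2}\tau^{-1},\qquad P\le\tau\le1.
\end{equation}
Integrating these two bounds against $e^{-\tau}d\tau$ gives $\|(1-\Delta)^{-1}Q\|_{L^2}\lesssim\ep^{3/2}$, which is the second estimate.

\textbf{Step 1: A test function on the base.} Let $\|w\|_{L^2}=1$ and $K=e^{\tau\Delta}w$. Then $\|dd^cK\|_{L^2}=\|\Delta K\|_{L^2}\le\tau^{-1}$. Take the partition of unity of Lemma \ref{cutoff} at scale $r=\sqrt P$. Choose $x_i\in X_{y_i}$, and put $K'=\sum K(x_i)\xi_i$. Let $\cL=\tau^{-1/2}\Gamma_\tau|w|$, which is a function on $Y$. Use \eqref{gauss} and Lemma \ref{distance}, and enlarge the constant in $\Gamma_\tau$. We get
$$|K'|\le\Gamma_\tau|w|,\quad|K-K'|\le Cr\cL,\quad|\nabla K'|\le C\cL,\quad\pm dd^cK'\le Cr^{-1}\cL\beta_r.$$
By \eqref{morrey} and Lemma \ref{mu},
\begin{equation}\label{L}
\int\cL^2\mu\le\frac C\tau\int w^2\,\Gamma_\tau\mu\lesssim\frac\ep{\tau^2},\qquad\int\cL\mu\le\Big(\int\cL^2\mu\int\mu\Big)^{1/2}\lesssim\frac\ep\tau.
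\end{equation}
Since $\int\mu_0\lesssim\ep^2$ and $\mu_0\le\mu$, we also have
$$\int|K'|\mu_0\le\|\Gamma_\tau\mu_0\|_{L^1}^{1/2}\|\Gamma_\tau\mu_0\|_{L^\infty}^{1/2}\lesssim\ep^{3/2}\tau^{-1/2}.$$
Now \eqref{CW} and \eqref{Peps} give
$$\Big|\int K'Q\Big|\lesssim\ep^2+\ep^{3/2}\tau^{-1/2}+\sqrt\ep\int\cL\mu\lesssim\ep^{3/2}\tau^{-1}.$$

\textbf{Step 2: The difference $K-K'$.} We use \eqref{QE}. First, $\int|K-K'||E|^2\lesssim\sqrt\ep\int\cL\mu$. Next, $|K-K'|\le C\tau^{-\kappa}$ and $\|E\|_{L^2}\le C$, so $\int_Z|K-K'||\Delta_Vu|\le C\ep^2$ by \eqref{Z}. Outside $Z$ we integrate by parts along the fibres, where $\nabla_VK'=0$ and $\nabla_Vu=\nabla_Vv$:
$$\int_{X\setminus Z}(K-K')\Delta_Vu=\int_{X\setminus Z}(K-K')\langle\nabla_Vv,\nabla_V\log J\rangle-\int_{X\setminus Z}\langle\nabla_Vv,\nabla_VK\rangle.$$
The first integral on the right is $\lesssim\sqrt\ep\int\cL\mu$. For the second, apply Lemma \ref{vertical}(b) with $h=J^{-1/2}$ and $\phi=K$. Since $\osc_{X_y}K\le Cr\cL$,
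$$\int_{X\setminus Z}|\nabla_VK|^2\lesssim\ep\int|dd^cK|^2+\int\cL^2\mu\lesssim\ep\tau^{-2}.$$
Also $\|\nabla v\|_{L^2}\lesssim\ep$ by Lemma \ref{mu}. Together with \eqref{L}, this gives $|\int(K-K')Q|\lesssim\ep^{3/2}\tau^{-1}$. Since $\int KQ=\int w\,e^{\tau\Delta}Q$, we have proved \eqref{claim}.
\end{proof}

\subsection{Expansion of scalar curvature}

{\bf Proof of Theorem \ref{main}}: We have $\lambda_*>0$ by Lemma \ref{kato}. Let $t=T\ge2$, and write $\bar\theta=\int\theta$.

\textbf{Step 1: One unit of time.} Put
$$\mathcal R=\theta(t)-e^{-1}\cP_{t,t-1}\theta(t-1)=\int_{t-1}^te^{s-t}\cP_{t,s}Q(s)\,ds.$$
By \eqref{Peps}, $\|\mathcal R\|_{L^\infty}\lesssim\ep$. To estimate the $L^2$ norm, put $\tau=t-s$ and solve the conjugate equation $\partial_\tau K=\Delta K-(\theta-\bar\theta)K$, starting from smooth data $K_0$ with $\|K_0\|_{L^2}=1$. Then
$$\int K_0\mathcal R=\int_0^1e^{-\tau}\Big(\int KQ\Big)d\tau.$$
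The first energy estimate gives $\sup_\tau\|K\|_{L^2}^2+\int_0^1\|\nabla K\|_{L^2}^2d\tau\le C$. Moreover
$$\frac d{d\tau}\|\nabla K\|_{L^2}^2\le-\|\Delta K\|_{L^2}^2+C\|K\|_{H^1}^2+C\int|\Ric||\nabla K|^2.$$
By \eqref{form} with $g=|\nabla K|$ and the integrated Bochner formula, the last integral is at most $\eta\|\Delta K\|_{L^2}^2+C_\eta\|\nabla K\|_{L^2}^2$ for any $\eta>0$. Hence
$$\sup_\tau\tau\|\nabla K\|_{L^2}^2+\int_0^1\tau\|\Delta K\|_{L^2}^2d\tau\le C.$$
Use the first estimate of Proposition \ref{weak} for $\tau\le\ep$, and the second for $\tau\ge\ep$. This gives $\|\mathcal R\|_{L^2}\lesssim\ep^{3/2}$. By interpolation,
\begin{equation}\label{Rp}
\|\mathcal R\|_{L^p}\le Ct^Ce^{-(1+\frac1p)t},\qquad2\le p\le\infty.
\end{equation}

\textbf{Step 2: Iteration.} Let $\Theta_p(t)=e^t\|\theta-\bar\theta\|_{L^p}$. The variance of a solution of $\Box w=0$ decays at rate at least $2\lambda_1(t)-C\|\theta\|_{L^\infty}$. Fix $\lambda<\lambda'<\lambda_*$. For large $t$, \eqref{Rp} gives
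$$\Theta_2(t)\le e^{-\lambda'}\Theta_2(t-1)+Ct^Ce^{-t/2}.$$
So $\Theta_2(t)\le C(1+t)^Ce^{-t/2}+Ce^{-\lambda t}$, where $C$ now depends on $\lambda$. By Lemma \ref{known}(b) and \eqref{Rp},
$$\Theta_p(t)\le C\Theta_2(t-1)+Ct^Ce^{-t/p}.$$
Together with \eqref{average}, this proves \eqref{expansion} for $t\ge2$. For $t\le2$ it is trivial.

\textbf{Step 3: Local smooth convergence.} We work on compact subsets of $X^o$, with norms taken in $\omega_0$. There $\omega(t)$ is bounded in every $C^k$ \cite{HLT25,TZ06}. So $e^u=\ep^{-m}\omega^n/\Omega$ is $O(\ep^{-m})$ in every $C^k$. Since $u$ is bounded, interpolation shows that $e^{\pm u}$ and $u$ are $O(\ep^{-\eta})$ in every $C^k$, for all $\eta>0$. Hence
$$R=-n\,\frac{(\chi+dd^cu)\wedge\omega^{n-1}}{\ep^me^u\Omega}$$
is $O(\ep^{-m-1})$ in every $C^k$. The exponent does not depend on $k$. Interpolating with the case $p=2$ of \eqref{expansion}, we find that $e^t\theta-c_0$ is $O(e^{-\lambda t})$ in every $C^k$, for all $\lambda<\min(1/2,\lambda_*)$. \qed

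\section{Optimality: proof of Theorem \ref{sharp}}

Suppose that $\|\theta-c_0\ep\|_{L^p}\le C\ep^{1+\frac1p+\eta}$. By \eqref{evol} and \eqref{Peps}, $v(t)=\int_t^\infty\theta\,ds$. So $v-c_0\ep$ satisfies the same $L^p$ bound.

\textbf{Step 1: A uniform estimate.} We claim that $|v-c_0\ep|\le C\ep^{1+\eta'}$ for some $\eta'>0$. We may assume that $p<\infty$ and that $t=T$ is large. The singular fibres are nodal, so $f_*\Omega\le C(1+|\log\delta|)\chi$. Hence $\beta\le C(1+|\log\delta|)\chi$, and $|\Delta v|\le C(1+|\log\delta|)$.

By Jensen's inequality and Lemma \ref{known}(b), $e^{s\Delta}|\log\delta|\le C\log(e^{s\Delta}\delta^{-c})\le C(1+|\log s|)$ for $s\le1$. Therefore $|v-e^{\tau\Delta}v|\le C\tau|\log\tau|$ for small $\tau$. Take $\tau=\ep^{1+\eta_1}$ with $\eta_1>0$ small. By Lemmas \ref{kato} and \ref{distance} with $\kappa=1$, and by doubling, $H_\tau\lesssim\ep^{-1-C\eta_1}$. So
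$$|e^{\tau\Delta}(v-c_0\ep)|\le(\sup H_\tau)^{1/p}\|v-c_0\ep\|_{L^p}\lesssim\ep^{1+\eta-C\eta_1}.$$
This proves the claim.

\textbf{Step 2: The flat metrics on the fibres.} Since $\partial_t\big(e^t(\varphi-\pc)\big)=e^tv$, the claim shows that $e^t(\varphi-\pc)-c_0t$ is bounded on $X\times[0,\infty)$. On a smooth fibre, $e^t\omega|_{X_y}=\omega_0+dd^c(e^t\varphi)$ converges to the flat metric $\omega_y$ in the class of $\omega_0$ \cite{TWY18}. Hence $\omega_y=\omega_0+dd^c\phi_y$, with $|\phi_y|\le C$ independently of $y$.

Near a node choose coordinates with $f=z_1z_2$. Let $y\to0$, and put $L=-\log|y|$. On the annulus $|y|\le|z_1|\le1$ in $X_y$, the form $\omega_y=V_0\nu_y$ is comparable to $L^{-1}|z_1|^{-2}\sqrt{-1}\,dz_1\wedge d\bar z_1$. Let $\xi$ be a fixed nonnegative bump function of $L^{-1}\log|z_1|$, supported in $(-2/3,-1/3)$. Then $\int_{X_y}\xi\,\omega_y\ge c$. On the other hand,
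$$\int_{X_y}\xi\,\omega_y=\int_{X_y}\xi\,\omega_0+\int_{X_y}\phi_y\,dd^c\xi\le C|y|^{2/3}+\frac CL\longrightarrow0.$$
This contradiction proves Theorem \ref{sharp}. \qed

\end{document}
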